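\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\def\indep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\title{Higher-arity distality and composition}
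\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that composing the relations of a distal structure with functions of $k$ variables produces $k$-distal theories. It follows that infinite-dimensional Euclidean geometry is strictly 2-distal, and that it becomes strictly $k$-distal when a generic alternating $k$-linear form is added. None of these theories is interpretable in a strongly $l$-distal theory for any $l$, so none is a reduct of a theory of bounded arity.

A quantitative form of the theorem extends the strong Erd\H{o}s--Hajnal property of semialgebraic hypergraphs, with polynomial bounds, to semialgebraic conditions on arbitrary functions of several variables. For conditions on distances between points, the bounds are independent of the dimension. We also prove composition theorems for the other higher-arity dividing lines: composing with $k$-ary functions takes $\NIP_n$ to $\NIP_{nk}$, and stability to $\NFOP_k$.
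\end{abstract}
\maketitle

\section{Introduction}
Stability, NIP, and distality are dividing lines about binary relations, and each now has a counterpart for relations of arity $k+1$. These are $\NFOP_k$ \cite{terrywolf,act}, $\NIP_k$ \cite{shelah,cpt}, and $k$-distality \cite{walker}, the last of which has a variant called strong $k$-distality. Distality itself owes much of its interest to geometry. The real field is distal, and the strong Erd\H{o}s--Hajnal property and regularity lemma for semialgebraic hypergraphs \cite{apprs,fglnp,fps} extend to every distal structure \cite{chernikovstarchenko}.

Higher-arity distality has lacked comparable examples. The non-distal examples in \cite{walker} are $k$-distal because they are \textit{$k$-ary}, meaning that every formula is a Boolean combination of formulas in at most $k$ variables. Tong \cite{tong} gave four families that are not $k$-ary: three are superstable, and the fourth consists of reducts of random hypergraphs. He also showed that a stable $k$-distal theory has trivial forking, and so is already 2-distal. Regularity lemmas were obtained by Chernikov and Westhead \cite{cw} and by Tong \cite{tongregularity}, for theories that are both NIP and strongly $k$-distal.

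For $\NIP_k$, a principal source of algebraic examples is the Composition Lemma of Chernikov and Hempel \cite{ch2,ch3}: a relation definable in an NIP structure, composed with arbitrary functions of $k$ variables, is $\NIP_k$. (See also \cite{walsberg}.) Our main result is that distality behaves in the same way. Since $k$-distality is a property of theories rather than of single formulas, we use the following definition.
\begin{defn}\label{defover}
Let $T$ be a complete $L$-theory, and let $T_0$ be its reduct to a sublanguage $L_0$, possibly with fewer sorts. Say that $T$ is \textit{$k$-ary over $T_0$} if every $L$-formula $\phi(x_1,\dots,x_m)$ is equivalent in $T$ to one of the form
\[\theta\bigl(f_1(x_{I_1}),\dots,f_t(x_{I_t})\bigr),\]
where $\theta\in L_0$, each $I_j\subseteq[m]$ has size at most $k$, and each $f_j$ is a $\emptyset$-definable function into a sort of $L_0$.
\end{defn}
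We always assume that $L_0$ has a sort consisting of two named elements; adding one affects none of the properties we consider. Thus, a theory is $k$-ary precisely when it is $k$-ary over that sort.
\begin{theorem}[Theorem \ref{main}]\label{intromain}
If $T$ is $k$-ary over a distal theory, then $T$ is $k$-distal. More generally, if $T$ is $k$-ary over a strongly $n$-distal theory, then $T$ is $nk$-distal.
\end{theorem}
This places natural geometric structures at every level of the hierarchy. Say that a theory is \textit{strictly} $k$-distal if it is $k$-distal and not $(k-1)$-distal.
\begin{theorem}[Sections \ref{subsecexamples} and \ref{subsecexpansions}]\label{introexamples}
The first-order theory of infinite-dimensional real inner product spaces is strictly 2-distal. For $k\geq2$, its expansion by a generic alternating $k$-linear form is strictly $k$-distal. None of these theories is interpretable in a strongly $l$-distal theory, for any $l\in\N^+$.
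\end{theorem}
Chernikov and Westhead \cite[Corollary 4.23]{cw} separated $k$-distality from strong $k$-distality. The separation in Theorem \ref{introexamples} survives arbitrary expansions, and it shows that the weaker notion is the one satisfied by these geometries. Since $l$-ary theories are strongly $l$-distal, it also shows that a $k$-distal theory need not be a reduct of a $k$-ary one, a point left open in \cite[Section 3.2]{tong}.

Theorem \ref{intromain} has a finitary form in which the functions are completely arbitrary. Given sets $X_1,\dots,X_d$ and $F\subseteq[d]$, write $X_F:=\prod_{i\in F}X_i$. A \textit{$k$-cell}, or cylinder intersection, is a set of the form $\{x\in X_{[d]}: x_F\in C_F\text{ for all }F\text{ of size }k\}$, where $C_F\subseteq X_F$. So a 1-cell is a box, and a 2-cell is the set of $d$-cliques of a $d$-partite graph.
\begin{theorem}[Theorem \ref{cover}]\label{introcover}
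Let $M$ be a distal structure, let $k\leq d$, and let $\phi$ be a formula with a tuple of variables $y_F$ for each $F\subseteq[d]$ of size $k$. There is $c>0$ such that the following holds. Let $X_1,\dots,X_d$ be finite probability spaces, let $f_F:X_F\to M^{y_F}$ be any functions, and let
\[E:=\bigl\{x\in X_{[d]}: M\models\phi\bigl((f_F(x_F))_F\bigr)\bigr\}.\]
Then, for all $\varepsilon\in(0,1/2]$, there are at most $\varepsilon^{-c}$ many $k$-cells contained in $E$ that cover all of $E$ but a set of measure at most $\varepsilon$.
\end{theorem}
For $k=1$, this follows from the polynomial regularity lemmas of \cite{fps,chernikovstarchenko}. For $k\geq2$, it appears to be new even for the real field. Here is one consequence.
\begin{cor}[Corollary \ref{cordistances}]
Fix a semialgebraic condition on the distances between $d$ points. There is $c>0$ such that the following holds for all $\alpha\in(0,1/2]$ and all finite non-empty subsets $X_1,\dots,X_d$ of a Euclidean space of any dimension. If a proportion $\alpha$ of $X_{[d]}$ satisfies the condition, then there is a $d$-partite graph whose $d$-cliques all satisfy it and make up a proportion at least $\alpha^c$ of $X_{[d]}$.
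\end{cor}
In a fixed dimension, the graph can be taken to be a complete $d$-partite graph on subsets of the $X_i$, with constants depending on the dimension \cite{fps}. This cannot be done uniformly, since every finite graph is a unit distance graph in some dimension.

Over a stable theory, we determine exactly when higher-arity distality holds. The case $T=T_0$ of the next result is due to Walker and Tong.
\begin{theorem}[Theorem \ref{stablebase}]
Suppose $T$ is $k$-ary over a stable theory $T_0$, and induces no new structure on its sorts. Then $T$ is $l$-distal for some $l$ if and only if it is $2k$-distal, if and only if $T_0$ is trivial.
\end{theorem}
In each of our proofs, we record which sets of variables occur together in a function, and induct on the resulting simplicial complex. This method also applies to the other two dividing lines.
\begin{theorem}[Theorems \ref{nip} and \ref{nfop}]\label{intronip}
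Suppose $T$ is $k$-ary over $T_0$.
\begin{enumerate}[(i)]
\item If $T_0$ is $\NIP_n$, then $T$ is $\NIP_{nk}$.
\item If $T_0$ is stable, then $T$ is $\NFOP_k$.
\end{enumerate}
\end{theorem}
The proofs do not use the definability of the functions. Part (i) for $n=1$ is the Composition Lemma of \cite{ch2,ch3}, of which we obtain a short proof, and part (ii) for $k=2$ is due to Abd Aldaim, Conant, and Terry \cite{act}. We know of no earlier proof for larger values. The value $nk$ in Theorems \ref{intromain} and \ref{intronip} is optimal (Section \ref{subsecexamples}), but we leave the following open.
\begin{question}
Does Theorem \ref{intromain} hold with `$n$-distal' in place of `strongly $n$-distal', at least when $T_0$ is NIP?
\end{question}
Throughout, $T$ is a complete many-sorted theory with monster model $U$, and $T_0$ is a reduct of $T$ as in Definition \ref{defover}. We write $U_0$ for the $L_0$-reduct of $U$, which we take to be a monster model of $T_0$, and $\equiv^0$ for equality of $L_0$-types.

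\subsection{Structure of the paper}
Section \ref{sec2} concerns higher-arity distality. We prove Theorem \ref{intromain} and its counterpart for stable theories, give the examples, and show that the geometric ones have no strongly $l$-distal expansions.

Section \ref{sec3} concerns finite hypergraphs, and contains Theorem \ref{introcover} and its consequences. Section \ref{sec4} concerns higher-arity NIP and stability. These two sections use only definitions from the sections before them.

\section{Composition and distality}\label{sec2}
In this section, we prove the composition theorem for distality (Theorem \ref{main}) and apply it to examples.
\subsection{Preliminaries}\label{subsecprelim}
Let us recall the definitions from \cite{walker}. By compactness, it makes no difference that we index sequences by $\Q$. Given tuples $b_1,\dots,b_n$, we write $b_{\neq m}:=(b_j:j\neq m)$.
\begin{defn}
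Let $n\in\N^+$.
\begin{enumerate}[(i)]
\item Say that $T$ is \textit{$n$-distal} if the following holds for every sequence of tuples $(a_i:i\in\Q)$ and every $S\subseteq\Q$ of size $n+1$. If $(a_i:i\neq s)$ is indiscernible for all $s\in S$, then $(a_i:i\in\Q)$ is indiscernible.
\item Say that $T$ is \textit{strongly $n$-distal} if the following holds for every sequence of tuples $(a_i:i\in\Q)$ and all tuples $b_1,\dots,b_n$. If $(a_i:i\in\Q)$ is indiscernible over $b_{\neq m}$ for all $m\in[n]$, and $(a_i:i\neq0)$ is indiscernible over $b_1\cdots b_n$, then $(a_i:i\in\Q)$ is indiscernible over $b_1\cdots b_n$.
\end{enumerate}
\end{defn}
For $n=1$, both are equivalent to distality in the sense of Simon \cite{simon}; see \cite{walker}. Both become weaker as $n$ increases, and every $n$-ary theory is strongly $n$-distal \cite[Corollary 4.14]{walker}.

A \textit{complex} on a finite set $S$ is a non-empty family $\Delta$ of subsets of $S$ that is closed under taking subsets. Its members are its \textit{faces}, and its maximal members are its \textit{facets}. If $F$ is a non-empty facet, then $\Delta-F:=\Delta\setminus\{F\}$ is again a complex.

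The next two subsections share the following set-up. Suppose $T$ is $k$-ary over $T_0$. Fix a sequence $(a_i:i\in\Q)$ and a finite non-empty $S\subseteq\Q$, such that $(a_i:i\neq s)$ is indiscernible for all $s\in S$. Let $(a'_i:i\in\Q)$ be an indiscernible sequence with the same EM-type as $(a_i:i\notin S)$, so that
\begin{equation}\label{omit}
(a_i:i\neq s)\equiv(a'_i:i\neq s)\quad\text{for all }s\in S.
\end{equation}

By a \textit{term} we mean an expression $f(x_{i_1},\dots,x_{i_l})$, where $l\in\N$, $i_1,\dots,i_l\in\Q$, and $f$ is a $\emptyset$-definable function into $U_0$. Its \textit{trace} is $\{i_1,\dots,i_l\}\cap S$. For a complex $\Delta$ on $S$, let $D_\Delta$ be the tuple of values at $(a_i)$ of all terms whose trace is in $\Delta$, and let $D'_\Delta$ be the tuple of their values at $(a'_i)$. Say that $\Delta$ is \textit{good} if $D_\Delta\equiv^0D'_\Delta$.
\begin{lemma}\label{minimal}
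If $(a_i:i\in\Q)$ is not indiscernible, then there is a complex $\Delta$ on $S$ such that:
\begin{enumerate}[(i)]
\item $\Delta$ is not good, but all of its proper subcomplexes are good;
\item The faces of $\Delta$ have size at most $k$, and their union is $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(a_i:i\in\Q)\not\equiv(a'_i:i\in\Q)$. Since $T$ is $k$-ary over $T_0$, the complex of all subsets of $S$ of size at most $k$ is not good. Let $\Delta$ be a minimal subcomplex of it that is not good. By \eqref{omit}, every $s\in S$ lies in a face of $\Delta$.
\end{proof}

\subsection{Distal bases}
We are ready to prove our main result. The idea is to separate the terms that involve one chosen index from those that do not. The former are made to vary along a sequence, and the latter serve as parameters.
\begin{theorem}\label{main}
Let $n,k\in\N^+$. If $T$ is $k$-ary over a strongly $n$-distal theory $T_0$, then $T$ is $nk$-distal.
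\end{theorem}
\begin{proof}
Suppose not. Then we are in the set-up above with $|S|=nk+1$, and there is a complex $\Delta$ as in Lemma \ref{minimal}. Take a minimal family of facets whose union is $S$. It has at least $n+1$ members, and by minimality each member contains a point that is in none of the others. Thus, we may fix $s\in S$ and distinct facets $F_1,\dots,F_n$, none of which contains $s$.

We show that $\Delta$ is good, which is a contradiction. Fix finitely many terms with traces in $\Delta$. Let $v_s$ list the values of those that involve the index $s$. Distribute the values of the others among tuples $u_1,\dots,u_n$, putting every term of trace $F_m$ into $u_m$, and write $u:=u_1\cdots u_n$. Let $J\subseteq\Q$ be an open interval around $s$ that contains no other element of $S$ and no other index occurring in our terms. For $j\in J$, obtain $v_j$ from $v_s$ by replacing the index $s$ with $j$. Define $u'_m$, $u'$, and $v'_j$ in the same way from $(a'_i)$. Note that $(v'_j:j\in J)$ is indiscernible over $u'$.

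By \eqref{omit}, the sequence $(v_j:j\in J\setminus\{s\})$ is indiscernible over $u$.

Now fix $m\in[n]$. We claim that every term in $u_{\neq m}$ or in some $v_j$ has its trace in $\Delta-F_m$. For $u_{\neq m}$, this holds by construction. A term in $v_s$ has a trace $F\in\Delta$ containing $s$, so $F\neq F_m$. For $j\neq s$, the corresponding term in $v_j$ has trace $F\setminus\{s\}$, which is a face but not a facet. This proves the claim. Since $\Delta-F_m$ is good,
\[\bigl((v_j:j\in J),u_{\neq m}\bigr)\equiv^0\bigl((v'_j:j\in J),u'_{\neq m}\bigr),\]
and so $(v_j:j\in J)$ is $L_0$-indiscernible over $u_{\neq m}$.

As $T_0$ is strongly $n$-distal, $(v_j:j\in J)$ is $L_0$-indiscernible over $u$. Taking any $j\in J\setminus\{s\}$ and using \eqref{omit} once more, we obtain
\[v_su\equiv^0v_ju\equiv^0v'_ju'\equiv^0v'_su'.\]
Hence $\Delta$ is good.
\end{proof}

\subsection{Stable bases}
Recall from \cite{goode} that a stable theory is \textit{trivial} if every family of tuples that is pairwise independent over a set is independent over that set.
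\begin{fact}[{\cite[Theorem 8.16]{walker}, \cite[Theorem 1.6]{tong}}]\label{collapse}
If a stable theory is $l$-distal for some $l\in\N^+$, then it is trivial.
\end{fact}
A trivial stable theory need not be strongly $n$-distal for any $n$ \cite[Corollary 4.23]{cw}, so the next result is not a case of Theorem \ref{main}. Say that $T$ \textit{induces no new structure} on $U_0$ if tuples from $U_0$ with the same $L_0$-type have the same $L$-type.
\begin{theorem}\label{stablebase}
Suppose $T$ is $k$-ary over a stable theory $T_0$.
\begin{enumerate}[(i)]
\item If $T_0$ is trivial, then $T$ is $2k$-distal.
\item If $T_0$ is not trivial and $T$ induces no new structure on $U_0$, then $T$ is not $l$-distal for any $l\in\N^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (ii), $l$-distality would pass from $T$ to $T_0$, contradicting Fact \ref{collapse}.

Suppose (i) fails. Then we are in the set-up of Section \ref{subsecprelim} with $|S|=2k+1$, and there is a complex $\Delta$ as in Lemma \ref{minimal}. It has at least three facets. Let $\Delta^\circ$ be the complex of faces that are not facets. For a facet $F$, let $\overline F$ and $\partial F$ be the complexes of its subsets and of its proper subsets. Types and independence are taken in $T_0$.

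We first observe that $\tp(D'_{\Delta-F}/D'_{\overline F})$ is finitely satisfiable in $D'_{\partial F}$. Given a formula in this type, replace each index in $S\setminus F$ by a nearby rational outside $S$, preserving the order of all the indices involved. The formula remains true by indiscernibility, and the parameters from $D'_{\overline F}$ do not change. A term of trace $G\in\Delta-F$ becomes a term of trace $G\cap F$, which is a proper subset of $F$ because $F$ is a facet. This proves the observation, and so
\begin{equation}\label{independent}
D'_{\overline F}\indep_{D'_{\partial F}}D'_{\Delta-F}.
\end{equation}

Let $F,G$ be distinct facets. The complex $\Delta^\circ\cup\{F,G\}$ is a proper subcomplex of $\Delta$, so it is good. It follows from \eqref{independent} that
\[D_{\overline F}\indep_{D_{\partial F}}D_{\Delta^\circ}\qquad\text{and}\qquad D_{\overline F}\indep_{D_{\Delta^\circ}}D_{\overline G}.\]
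By triviality, the tuples $D_{\overline F}$, as $F$ ranges over the facets, are independent over $D_{\Delta^\circ}$. Fixing a facet $F$, transitivity now gives $D_{\overline F}\indep_{D_{\partial F}}D_{\Delta-F}$.

The type $\tp(D'_{\Delta-F}/D'_{\partial F})$ is stationary. Indeed, being finitely satisfiable in its base, it has a global non-forking extension that is invariant over the base, and in a stable theory all global non-forking extensions are conjugate over the base. Since $\overline F$ and $\Delta-F$ are good, stationarity and \eqref{independent} give $D_\Delta\equiv^0D'_\Delta$, a contradiction.
\end{proof}

\subsection{Examples}\label{subsecexamples}
By compactness, $T$ is $k$-ary over $T_0$ if and only if the type of every finite tuple is determined by the $L_0$-type of the values taken on it by $\emptyset$-definable functions into $U_0$ of at most $k$ variables.
\subsubsection{Euclidean spaces and multilinear forms}
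Let $T_0$ be any complete distal theory expanding that of real closed ordered fields; for instance, $T_0$ may be o-minimal \cite{simon}. Let $\Euc$ be the theory of pairs $(R,V)$, where $R\models T_0$ and $V$ is an infinite-dimensional $R$-vector space with a positive definite inner product $\langle\cdot,\cdot\rangle:V^2\to R$. When $T_0$ is the theory of the real field, the Hilbert space $\ell^2$ gives a model.

For $k\geq2$, call an inner product space equipped with an alternating $k$-linear form $\beta$ a \textit{$k$-space}. Let $\Euc_k$ be the theory of pairs $(R,V)$, where $R\models T_0$ and $V$ is a $k$-space over $R$ that is \textit{generic}: for all finite-dimensional $k$-spaces $A\subseteq B$ over $R$, every embedding $A\to V$ extends to $B$. For fixed dimensions of $A$ and $B$, this is a first-order condition.

Generic $k$-spaces exist. Indeed, given $A\subseteq V$ and $A\subseteq B$ with $B$ finite-dimensional, take the orthogonal direct sum of $V$ and the orthogonal complement of $A$ in $B$. Writing $\pi$ for orthogonal projections, the form $\beta_V\circ\pi_V+\beta_B\circ\pi_B-\beta_A\circ\pi_A$ extends those of $V$ and $B$. Now iterate and take unions.

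The following argument is of a standard kind; compare \cite{sah} for inner product spaces and \cite{ch3} for multilinear forms.
\begin{lemma}\label{qe}
The theories $\Euc$ and $\Euc_k$ are complete, and are respectively 2-ary and $k$-ary over $T_0$.
\end{lemma}
\begin{proof}
We treat $\Euc_k$. For $\Euc$, omit $\beta$ and note that genericity follows from infinite dimension. The \textit{invariants} of a finite tuple are its scalar entries, the inner products of its vector entries, and the values of $\beta$ on its vector entries. Given $\aleph_0$-saturated models $(R,V)$ and $(R',V')$, we show that the pairs of tuples whose invariants have the same $L_0$-type form a back-and-forth system.

By multilinearity, every scalar term in a tuple is an $L_0$-term in its invariants. A vector $w$ vanishes if and only if $\langle w,w\rangle=0$, so paired tuples satisfy the same atomic formulas. We can extend a pair by a scalar using saturation.

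Now let the paired tuples have vector entries $v_1,\dots,v_m$ and $v'_1,\dots,v'_m$, and let $w\in V$. By saturation, the invariants of the tuple extended by $w$ can be matched by scalars from $R'$, compatibly with the existing matching. By Gram--Schmidt, the invariants of $(v_1,\dots,v_m,w)$ are those of some vectors in $R^{m+1}$, with the standard inner product and some alternating $k$-linear form. This is an $L_0$-definable condition. So the matching scalars are the invariants of some vectors $(v^*_1,\dots,v^*_m,w^*)$ in a finite-dimensional $k$-space $B$ over $R'$. By positive definiteness, $v^*_i\mapsto v'_i$ defines an embedding of the span of the $v^*_i$ into $V'$. By genericity it extends to $B$, and we pair $w$ with the image of $w^*$.
\end{proof}
\begin{prop}\label{euclid}
The theory $\Euc$ is strictly 2-distal, and $\Euc_k$ is strictly $k$-distal for all $k\geq2$.
\end{prop}
\begin{proof}
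By Lemma \ref{qe} and Theorem \ref{main}, only strictness remains. In $\Euc$, take a sequence $(a_i:i\in\Q)$ that is orthonormal except that $a_0=a_1$. In $\Euc_k$, take an orthonormal sequence with $\beta(a_1,\dots,a_k)=1$, such that $\beta$ vanishes on every other increasing $k$-tuple; this exists by genericity and compactness. Neither sequence is indiscernible. By Lemma \ref{qe}, each becomes indiscernible on deleting any one index of $\{0,1\}$ or $[k]$ respectively.
\end{proof}

\subsubsection{Generic functions}
Let $T_0$ be any complete theory with an infinite sort $M$, and let $k\geq2$. Add a sort $X$ and a function $f:X^k\to M$. Let $T_0[k]$ say that, for every finite $A\subseteq X$, there is $x\in X\setminus A$ for which $f$ takes any prescribed values on $(A\cup\{x\})^k\setminus A^k$. The invariants of a tuple are now its entries from the sorts of $T_0$, the values of $f$ on it, and the truth values of equalities between its entries from $X$. Back-and-forth is immediate from the axioms, so $T_0[k]$ is complete, is $k$-ary over $T_0$, and induces no new structure on $U_0$. Thus, for example, $\mathrm{Th}(\Q_p)[k]$ is $k$-distal.

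These theories show that our bounds are optimal. Let $T_0$ be the theory of the random $n$-uniform hypergraph, where $n\geq2$; it is $n$-ary, so strongly $n$-distal and $\NIP_n$. Take a sequence $(a_i:i\in\Q)$ in $X$ on whose $k$-tuples $f$ is injective, such that the only edge among the values of $f$ is
\[\{f(a_1,\dots,a_k),\ f(a_{k+1},\dots,a_{2k}),\ \dots,\ f(a_{nk-k+1},\dots,a_{nk})\}.\]
This shows that $T_0[k]$ is not $(nk-1)$-distal. By choosing the edges differently, the same formula realises every finite $nk$-partite $nk$-uniform hypergraph, so $T_0[k]$ is not $\NIP_{nk-1}$.

If instead $T_0$ is stable, let $f$ take values in an infinite indiscernible set, injectively except that $f(a_1,\dots,a_k)=f(a_{k+1},\dots,a_{2k})$. This shows that $T_0[k]$ is not $(2k-1)$-distal.

\subsection{Non-existence of strongly distal expansions}\label{subsecexpansions}
A $k$-ary theory is strongly $k$-distal, so one might expect the same of a theory that is $k$-ary over a distal one. This fails, and it cannot be repaired by expanding the theory or increasing $k$. The way we use the following fact goes back to Chandra, Furst, and Lipton \cite{cfl}.
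\begin{fact}[Gallai; see \cite{grs}]\label{gallai}
For every finite colouring of $\Z^p$ and every finite $K\subseteq\Z^p$, there are $w\in\Z^p$ and $\lambda\in\N^+$ such that $w+\lambda K$ is monochromatic.
\end{fact}
\begin{theorem}\label{nostrong}
Let $l\in\N^+$. No strongly $l$-distal theory interprets a model of $\Euc$. In particular, neither $\Euc$ nor any $\Euc_k$ is a reduct of a theory of bounded arity.
\end{theorem}
\begin{proof}
Suppose $U$ interprets such a model. Let $\phi(x;y_1,\dots,y_l)$ express $\langle x,y_1+\cdots+y_l\rangle=0$, with any parameters of the interpretation absorbed into $x$. Given $N\in\N^+$, take tuples $a_1,\dots,a_N$ representing orthonormal vectors $e_1,\dots,e_N$, and for $v\in\Z^N$ take a tuple $b_v$ representing $\sum_iv(i)e_i$. For $\bar v=(v_1,\dots,v_l)\in(\Z^N)^l$, write $b_{\bar v}:=(b_{v_1},\dots,b_{v_l})$. Then
\[\models\phi(a_i;b_{\bar v})\iff v_1(i)+\cdots+v_l(i)=0.\]

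Fix $m\in\N^+$ and a finite set $\Sigma$ of formulas $\sigma(x_1,\dots,x_p;y_1,\dots,y_l)$. Say that a sequence is \textit{$\Sigma$-indiscernible over $b_{\bar v}$} if every $\sigma(\cdot\,;b_{\bar v})$ has constant truth value on its increasing tuples. Say that it is so \textit{away from $t$} if this holds for those $\sigma\in\Sigma$ in which $y_t$ does not occur. By compactness, to refute strong $l$-distality it suffices to find $\bar v$ and a subsequence of $(a_i)$ of length $2m+1$ such that:
\begin{enumerate}[(i)]
\item It is $\Sigma$-indiscernible over $b_{\bar v}$ away from $t$, for all $t\in[l]$;
\item Without its middle term, it is $\Sigma$-indiscernible over $b_{\bar v}$;
\item The formula $\phi(x;b_{\bar v})$ fails at the middle term and holds at the others.
\end{enumerate}

Let $N$ be sufficiently large in terms of $m$ and $\Sigma$. Let $Z$ be the free abelian group of all $\bar v\in(\Z^N)^l$ with $v_1+\cdots+v_l=0$, and let $K\subseteq Z$ consist of the elements with all entries in $\{-1,0,1\}$. Colour $\bar v\in Z$ by the truth values of $\sigma(a_{i_1},\dots,a_{i_p};b_{\bar v})$, for all $\sigma\in\Sigma$ and $i_1,\dots,i_p\in[N]$. By Fact \ref{gallai}, some $\bar w+\lambda K$ is monochromatic. By Ramsey's theorem, there is a large $H\subseteq[N]$ such that $(a_i:i\in H)$ is $\Sigma$-indiscernible over $b_{\bar w}$. It is then $\Sigma$-indiscernible over $b_{\bar w'}$ for every $\bar w'\in\bar w+\lambda K$.

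Let $P$ consist of every second element of $H$, and obtain $\bar v$ from $\bar w$ by adding $\lambda\mathbf 1_P$ to $w_1$. For each $t\in[l]$, subtracting $\lambda\mathbf 1_P$ from the $t$-th entry of $\bar v$ gives an element of $\bar w+\lambda K$. Hence $(a_i:i\in H)$ is $\Sigma$-indiscernible over $b_{\bar v}$ away from $t$. Moreover, $\phi(a_i;b_{\bar v})$ holds if and only if $i\notin P$. By Ramsey's theorem again, some $2m$ indices from $H\setminus P$ give a sequence that is $\Sigma$-indiscernible over $b_{\bar v}$. There is an element of $P$ between the $m$-th and the $(m+1)$-th of them, and we take it as the middle index.
\end{proof}

\section{Homogeneous cells}\label{sec3}
In this section, we prove the finitary form of the composition theorem (Theorem \ref{cover}). For the induction to go through, we state it for arbitrary complexes.
\subsection{Arrays and cells}
Fix a complex $\Delta$ on $[d]$ and a structure $M$. Let $X=X_1\times\cdots\times X_d$ be a product of non-empty sets.
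\begin{defn}\label{defarray}
\begin{enumerate}[(i)]
\item A \textit{$\Delta$-formula} is a formula $\phi((y_F)_{F\in\Delta})$, where each $y_F$ is a finite, possibly empty, tuple of variables.
\item A \textit{$\Delta$-array} on $X$ is a family $f$ of functions $f_F:X_F\to M^{y_F}$ for $F\in\Delta$. We write $f(x):=(f_F(x_F))_{F\in\Delta}$ and $\phi[f]:=\{x\in X:M\models\phi(f(x))\}$.
\item A \textit{$\Delta$-cell} is a set of the form $\{x\in X:x_F\in C_F\text{ for all }F\in\Delta\}$. The sets $C_F\subseteq X_F$ are its \textit{sides}.
\end{enumerate}
\end{defn}
Parameters may be supplied by $f_\emptyset$. An intersection of $\Delta$-cells is a $\Delta$-cell, and so is a cell for any subcomplex of $\Delta$. When the $X_i$ are finite probability spaces, $\mu$ denotes the product measure on $X$.

We use distality through strong honest definitions.
\begin{fact}[{\cite[Theorem 21]{chernikovsimon}}]\label{shd}
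Let $M$ be distal, and let $\phi(u;v)$ be a formula. There is a formula $\theta(u;v_1,\dots,v_q)$ such that the following holds. If $B\subseteq M^v$ is finite and non-empty, and $a\in M^u$ satisfies $\phi(u;b)$ for all $b\in B$, then there are $b_1,\dots,b_q\in B$ such that $M\models\theta(a;b_1,\dots,b_q)$ and $\theta(u;b_1,\dots,b_q)$ implies $\phi(u;b)$ for all $b\in B$.
\end{fact}
This is usually stated for $|B|\geq2$. To allow $|B|=1$, add two parameter variables $w,w'$ and replace $\theta$ by $(w\neq w'\wedge\theta)\vee(w=w'\wedge\phi(u;w))$.

\subsection{Covering by cells}
Random sampling was combined with strong honest definitions in \cite{chernikovstarchenko}, and the estimate in the claim below is the usual leave-one-out bound for sample compression. The new point is that sampling a single coordinate splits the problem into two problems on smaller complexes.
\begin{theorem}\label{cover}
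Let $M$ be distal, and let $\phi$ be a $\Delta$-formula. There is $c>0$ such that the following holds for all finite probability spaces $X_1,\dots,X_d$, all $\Delta$-arrays $f$ on $X$, and all $\varepsilon\in(0,1/2]$. There are at most $\varepsilon^{-c}$ many $\Delta$-cells contained in $\phi[f]$ whose union has measure at least $\mu(\phi[f])-\varepsilon$.
\end{theorem}
\begin{proof}
Induct on $|\Delta|$, and write $E:=\phi[f]$. If $\Delta$ has only one facet, then $E$ is itself a $\Delta$-cell. Otherwise, fix $s\in[d]$ lying in some but not all of the facets. Then
\[\Delta':=\{F\in\Delta:s\notin F\}\qquad\text{and}\qquad\Delta'':=\{F\in\Delta:F\cup\{s\}\in\Delta\}\]
are proper subcomplexes of $\Delta$.

Write $\phi$ as $\phi(u;v)$, where $u:=(y_F:s\notin F)$ and $v:=(y_F:s\in F)$, and split $f(x)$ accordingly as $(u(x),v(x))$. Let $\theta(u;v_1,\dots,v_q)$ be given by Fact \ref{shd}, and let
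\[\psi(v;v_1,\dots,v_q):=\forall u\,\bigl(\theta(u;v_1,\dots,v_q)\to\phi(u;v)\bigr).\]
For $x\in X$ and $z\in X_s$, let $x[z]$ be $x$ with its $s$-th entry replaced by $z$; note that $u(x[z])=u(x)$. For $\bar z=(z_1,\dots,z_q)\in X_s^q$, let
\begin{align*}
A_{\bar z}&:=\bigl\{x\in X:M\models\theta\bigl(u(x);v(x[z_1]),\dots,v(x[z_q])\bigr)\bigr\},\\
B_{\bar z}&:=\bigl\{x\in X:M\models\psi\bigl(v(x);v(x[z_1]),\dots,v(x[z_q])\bigr)\bigr\}.
\end{align*}
By the choice of $\psi$, we have $A_{\bar z}\cap B_{\bar z}\subseteq E$. For fixed $z$, each entry of $v(x[z])$ is a function of $x_{F\setminus\{s\}}$ for some face $F\ni s$, and $F\setminus\{s\}$ lies in both $\Delta'$ and $\Delta''$. Thus, $A_{\bar z}$ is given by a $\Delta'$-array and $B_{\bar z}$ by a $\Delta''$-array, in each case via a formula depending only on $\phi$.
\begin{claim*}
For all $N\in\N^+$, there is $Z\subseteq X_s$ of size at most $N$ such that
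\[\mu\Bigl(E\setminus\bigcup_{\bar z\in Z^q}(A_{\bar z}\cap B_{\bar z})\Bigr)\leq\frac q{N+1}.\]
\end{claim*}
Before proving the claim, let us use it to finish the proof. Take $N:=\lceil2q/\varepsilon\rceil$ and $\delta:=\varepsilon/(4N^q)$. Apply the induction hypothesis with error $\delta$ to $A_{\bar z}$ and to $B_{\bar z}$, for each $\bar z\in Z^q$; let $c'$ and $c''$ be the exponents it provides. Intersect each cell obtained for $A_{\bar z}$ with each cell obtained for $B_{\bar z}$. This gives at most $N^q\delta^{-c'-c''}$ many $\Delta$-cells in all, each contained in $E$. The part of $E$ that they miss has measure at most $q/(N+1)+2N^q\delta\leq\varepsilon$. Since $\varepsilon\leq1/2$, their number is at most $\varepsilon^{-c}$ for some $c$ depending only on $q$, $c'$, and $c''$.

Let us now prove the claim. Choose $x\in X$ and $z_0,\dots,z_N\in X_s$ independently at random. Say that $i\in\{0,\dots,N\}$ is \textit{bad} if $x[z_i]\in E$, but $x[z_i]\notin A_{\bar z}\cap B_{\bar z}$ for all $\bar z\in\{z_j:j\neq i\}^q$.

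There are always at most $q$ bad indices. Indeed, we may assume that $I:=\{i:x[z_i]\in E\}$ is non-empty. Apply Fact \ref{shd} to $u(x)$ and $\{v(x[z_i]):i\in I\}$. This gives $i_1,\dots,i_q\in I$ such that, for $\bar z:=(z_{i_1},\dots,z_{i_q})$, we have $x[z_i]\in A_{\bar z}\cap B_{\bar z}$ for all $i\in I$. So only $i_1,\dots,i_q$ can be bad.

By symmetry, $0$ is bad with probability at most $q/(N+1)$. The point $x[z_0]$ has distribution $\mu$ and is independent of $z_1,\dots,z_N$. Hence some outcome of $Z:=\{z_1,\dots,z_N\}$ satisfies the claim.
\end{proof}
\begin{remark}
\begin{enumerate}[(i)]
\item The proof shows that the sides of the cells are of the same kind as $E$. Each is defined by a formula from a finite list depending only on $\phi$, applied to functions obtained from the $f_F$ by fixing some of their arguments.
\item Distality cannot be replaced by stability. By \cite{cw}, the conclusion fails in algebraically closed fields of positive characteristic, where the counterexamples are generalised inner products.
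\end{enumerate}
\end{remark}

\subsection{Consequences}
Say that a subset of $X$ is \textit{homogeneous} for $E\subseteq X$ if it is contained in $E$ or disjoint from it. We obtain a density theorem and a regularity lemma.
\begin{cor}\label{corregularity}
Let $M$ be distal, and let $\phi$ be a $\Delta$-formula. There is $c>0$ such that the following hold for all $X$ and $f$ as in Theorem \ref{cover} and all $\alpha,\varepsilon\in(0,1/2]$.
\begin{enumerate}[(i)]
\item If $\mu(\phi[f])\geq\alpha$, then $\phi[f]$ contains a $\Delta$-cell of measure at least $\alpha^c$.
\item Each $X_F$, for $F\in\Delta$, can be partitioned into at most $2^{\varepsilon^{-c}}$ parts so that, among the $\Delta$-cells having these parts as sides, those that are not homogeneous for $\phi[f]$ have total measure at most $\varepsilon$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), apply Theorem \ref{cover} with error $\alpha/2$ and take the largest cell. For (ii), apply it to $\phi$ and to $\neg\phi$ with error $\varepsilon/2$, and partition each $X_F$ into the atoms generated by the sides of the resulting cells. A cell of this partition that meets one of those cells is contained in it, and so is homogeneous.
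\end{proof}
Alon, Pach, Pinchasi, Radoi\v ci\'c, and Sharir \cite{apprs} showed that a matrix of bounded sign-rank has a large monochromatic submatrix. Applying Corollary \ref{corregularity}(i) in the real field, to a relation or to its complement, extends this to any number of variables. The cells that arise are the cylinder intersections of number-on-the-forehead communication complexity.
\begin{cor}
For all $d,r\in\N^+$ there is $\delta>0$ such that the following holds. Let $X_1,\dots,X_d$ be finite probability spaces, let $h_{t,i}:X_{[d]\setminus\{i\}}\to\R$ be any functions, and let
\[E:=\Bigl\{x\in X:\sum_{t=1}^r\prod_{i=1}^dh_{t,i}(x_{\neq i})>0\Bigr\}.\]
Then some $(d-1)$-cell of measure at least $\delta$ is homogeneous for $E$.
\end{cor}
Finally, we turn to distances, for which we need a theorem of Nikiforov.
\begin{fact}[\cite{nikiforov}]\label{nikiforov}
For all $d\geq2$ and $\gamma>0$ there is $\delta>0$ such that, for all large $N$, every graph on $N$ vertices with at least $\gamma N^d$ many $d$-cliques has a complete $d$-partite subgraph with all parts of size at least $\delta\log N$.
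\end{fact}
\begin{cor}\label{cordistances}
Let $d\geq2$, and let $\Phi\subseteq\R^{\binom d2}$ be semialgebraic, or definable in an o-minimal expansion of $\R$. There is $c>0$ such that the following holds. Let $X_1,\dots,X_d$ be finite non-empty subsets of a Euclidean space of any dimension, or indeed of any metric space. Let $E\subseteq X$ consist of the tuples whose vector of pairwise distances lies in $\Phi$, and suppose $|E|\geq\alpha|X|$, where $\alpha\in(0,1/2]$.
\begin{enumerate}[(i)]
\item There is a $d$-partite graph on $X_1\sqcup\cdots\sqcup X_d$ with at least $\alpha^c|X|$ many $d$-cliques, all of which belong to $E$.
\item If each $X_i$ has size $N$, and $N$ is large in terms of $\Phi$ and $\alpha$, then $E$ contains a box with all sides of size at least $\delta\log N$, where $\delta>0$ depends only on $\Phi$ and $\alpha$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is Corollary \ref{corregularity}(i) for the complex of sets of size at most 2. For (ii), apply Fact \ref{nikiforov} to the graph in (i). The parts of a complete $d$-partite subgraph of a $d$-partite graph lie in distinct vertex classes, so they form a box.
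\end{proof}
The order $\log N$ is optimal, as one sees by realising a random bipartite graph between $X_1$ and $X_2$ with unit distances. For a general $d$-uniform hypergraph of fixed density, the corresponding order is only $(\log N)^{1/(d-1)}$ \cite{erdos}.

\section{Composition, NIP, and stability}\label{sec4}
In this section, we prove Theorem \ref{intronip}. All $\Delta$-formulas are $L_0$-formulas, and all arrays take values in $U_0$.
\subsection{Indiscernible arrays}
\begin{defn}
Say that a complex $\Delta$ on $[d]$ is \textit{wild} for $T_0$ if there is a $\Delta$-formula $\phi$ such that, for all finite non-empty $X_1,\dots,X_d$, every subset of $X$ is equal to $\phi[f]$ for some $\Delta$-array $f$.
\end{defn}
A theory is $\NIP_n$ if and only if no formula $\phi(y_1,\dots,y_{n+1})$ realises every finite $(n+1)$-partite $(n+1)$-uniform hypergraph \cite{cpt}. In other words, the complex of sets of size at most 1 on $[n+1]$ is not wild for it.

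For a finite non-empty set $Q$, a \textit{$Q$-coloured box} consists of linear orders $X_1,\dots,X_d$ and a function $c:X\to Q$. The finite $Q$-coloured boxes form a Fra\"iss\'e class, whose limit we call $G_Q$. Say that an array on $G_Q$ is \textit{indiscernible} if the $L_0$-type of its restriction to a finite sub-box depends only on the isomorphism type of that sub-box. The class is Ramsey by the Ne\v set\v ril--R\"odl theorem \cite{nr}, so compactness gives the following, as in \cite{cpt}.
\begin{fact}\label{extraction}
Let $(\chi_q:q\in Q)$ be $\Delta$-formulas in the same variables. Suppose every finite $Q$-coloured box $(X,c)$ carries a $\Delta$-array $f$ with $\models\chi_{c(x)}(f(x))$ for all $x\in X$. Then $G_Q$ carries an indiscernible $\Delta$-array with this property.
\end{fact}
The next lemma adapts the collapse of hypergraph indiscernibles in \cite{cpt}.
\begin{lemma}\label{blind}
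Suppose $\Delta$ is not wild, and let $f$ be an indiscernible $\Delta$-array on $G_Q$. Then the type of the restriction of $f$ to a finite sub-box depends only on the sizes of its sides, and not on its colouring.
\end{lemma}
\begin{proof}
Suppose not. Changing colours one at a time, we find two colourings $c_0,c_1$ of a finite ordered box $A$ that differ at a single point $p=(p_1,\dots,p_d)$ and give different types. Let $\phi$ hold of the restriction of $f$ to copies of $(A,c_1)$, and fail for copies of $(A,c_0)$.

Let $E\subseteq X_1\times\cdots\times X_d$, with each $X_i$ finite. Form a box from $A$ by replacing each $p_i$ with a convex copy of $X_i$. Give $x\in X$ the colour $c_1(p)$ if $x\in E$, and $c_0(p)$ otherwise. Give every other point the colour of its natural projection to $A$, on which $c_0$ and $c_1$ agree. Embed this box in $G_Q$.

For $x\in X$, let $A_x$ be the sub-box in which each $p_i$ is replaced by $x_i$. It is a copy of $(A,c_1)$ if $x\in E$, and of $(A,c_0)$ otherwise. The list of values of $f_F$ on $A_x$ depends only on $x_F$; call it $g_F(x_F)$. Then $g$ is a $\Delta$-array with $\phi[g]=E$. Thus, $\Delta$ is wild, a contradiction.
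\end{proof}

\subsection{Higher-arity NIP}
In a minimal wild complex, the values on any one facet can be chosen afresh while all other values are held fixed. We do this for each facet in turn.
\begin{prop}\label{resample}
If $T_0$ is $\NIP_n$ and $\Delta$ is a wild complex on $[d]$, then $[d]$ is a union of $n$ faces of $\Delta$.
\end{prop}
\begin{proof}
We may assume that no proper subcomplex of $\Delta$ is wild. Let $F_1,\dots,F_r$ be its facets. Their union is $[d]$, since otherwise there is a coordinate on which no set $\phi[f]$ depends. Suppose for a contradiction that $r\geq n+1$.

Merging the variables of each face into those of a facet containing it, let $\phi(y_1,\dots,y_r)$ witness that $\Delta$ is wild, with $y_i$ attached to $F_i$. Fix a finite non-empty set $Z$. Below, functions with subscript $i$ have domain $X_{F_i}$, and are applied to $x\in X$ via projection.
\begin{claim*}
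Let $0\leq s\leq r$. For all finite $X$ and $E\subseteq X\times Z^s$, there are functions $f_i^z$ (for $i\leq s$ and $z\in Z$) and $f_i$ (for $i>s$) such that
\[(x,z_1,\dots,z_s)\in E\iff\models\phi\bigl(f_1^{z_1}(x),\dots,f_s^{z_s}(x),f_{s+1}(x),\dots,f_r(x)\bigr).\]
\end{claim*}
Taking $s=r$ and $|X|=1$, the claim says that $\phi(y_1,\dots,y_r)$ realises every subset of $Z^r$. Since $Z$ is arbitrary and $r\geq n+1$, this contradicts $\NIP_n$.

We prove the claim by induction on $s$. The case $s=0$ holds by the choice of $\phi$. Suppose it holds for some $s<r$, and let $Q$ be the power set of $Z^s$, so that a subset of $X\times Z^s$ is the same as a $Q$-colouring of $X$. For $i\leq s$, regard $(f_i^z:z\in Z)$ as a single tuple-valued function on $X_{F_i}$. By the induction hypothesis and Fact \ref{extraction}, there is an indiscernible $\Delta$-array $f$ on $G_Q$ such that the colour of every point $x$ is
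\[\bigl\{(z_1,\dots,z_s)\in Z^s:\ \models\phi\bigl(f_1^{z_1}(x),\dots,f_s^{z_s}(x),f_{s+1}(x),\dots,f_r(x)\bigr)\bigr\}.\]
Let $f^-$ be $f$ with $f_{s+1}$ omitted. It is an indiscernible array for the complex $\Delta-F_{s+1}$, which is not wild.

Now let $E\subseteq X\times Z^{s+1}$, and fix linear orders on the sides of $X$. For $z\in Z$, colour $x\in X$ by $c_z(x):=\{\bar z\in Z^s:(x,\bar z,z)\in E\}$, and let $e_z$ be an embedding of $(X,c_z)$ into $G_Q$. By Lemma \ref{blind}, the finite arrays $f^-\circ e_z$ all have the same type. So there are automorphisms $\sigma_z$ of $U_0$ such that $\sigma_z\circ f^-\circ e_z$ does not depend on $z$. This common array, together with the functions $f_{s+1}^z:=\sigma_z\circ f_{s+1}\circ e_z$, satisfies the claim for $E$.
\end{proof}
\begin{theorem}\label{nip}
If $T$ is $k$-ary over an $\NIP_n$ theory $T_0$, then $T$ is $\NIP_{nk}$.
\end{theorem}
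\begin{proof}
Let $d:=nk+1$, and suppose the $L$-formula $\psi(x_1,\dots,x_d)$ realises every finite $d$-partite $d$-uniform hypergraph. Write $\psi$ as in Definition \ref{defover}. Each function that occurs involves at most $k$ of the tuples $x_1,\dots,x_d$, so the complex of subsets of $[d]$ of size at most $k$ is wild for $T_0$. This contradicts Proposition \ref{resample}.
\end{proof}

\subsection{Higher-arity stability}
Following \cite{act}, a formula $\psi(x_1,\dots,x_{k+1})$ has the \textit{$k$-ary functional order property} if there are tuples $a_g$ for $g:\omega^{k-1}\to\omega$, and $b^t_i$ for $t\in[k]$ and $i<\omega$, such that
\[\models\psi(a_g,b^1_{i_1},\dots,b^k_{i_k})\iff i_k\leq g(i_1,\dots,i_{k-1}).\]
A theory is $\NFOP_k$ if no formula has this property.
\begin{theorem}\label{nfop}
If $T$ is $k$-ary over a stable theory $T_0$, then $T$ is $\NFOP_k$.
\end{theorem}
\begin{proof}
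Suppose $\psi$ has the property above. By Definition \ref{defover}, write it as $\phi(u;v)$ composed with functions, where $\phi\in L_0$, the tuple $v$ receives the functions that involve $x_{k+1}$, and $u$ receives the others. Each function in $v$ involves at most $k-1$ of $x_1,\dots,x_k$. Since $\phi$ is stable, there is $N\in\N^+$ such that the formulas
\[\chi_i(v_1,\dots,v_N):=\exists u\,\Bigl(\bigwedge_{j\leq i}\phi(u;v_j)\wedge\bigwedge_{j>i}\neg\phi(u;v_j)\Bigr),\qquad i\in[N],\]
are jointly inconsistent.

Let $X=X_1\times\cdots\times X_k$ be a finite box with a colouring $c:X\to[N]$. We may assume that $X_2,\dots,X_k\subseteq\omega$. Represent $x_1\in X_1$ by some $a_g$ with $g$ extending $c(x_1,\cdot)$, and represent $x_t\in X_t$ by $b^{t-1}_{x_t}$ for $t\geq2$. Then $\psi(x,b^k_j)$ holds if and only if $j\leq c(x)$. Let $f(x)$ list the values that $v$ receives at $(x,b^k_1),\dots,(x,b^k_N)$. Then $f$ is an array for the complex $\Delta$ of proper subsets of $[k]$, and $\models\chi_{c(x)}(f(x))$ for all $x\in X$.

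By Fact \ref{extraction}, $G_{[N]}$ carries an indiscernible $\Delta$-array $f$ with the same property. Since $T_0$ is NIP and $[k]\notin\Delta$, Proposition \ref{resample} shows that $\Delta$ is not wild. By Lemma \ref{blind}, the type of $f(x)$ does not depend on $x$. It therefore contains all of $\chi_1,\dots,\chi_N$, a contradiction.
\end{proof}

\end{document}
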